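\documentclass[10pt,a4paper,oneside]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[width=17cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{A short existence proof for counter-propagating waves\\ in a transport-reaction system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colonies of reversing bacteria form density waves that travel through each other. For a model of four transport-reaction equations, Manhart constructed such waves with periodic, discontinuous profiles. We give a shorter proof of her existence result, under the same assumptions and without case distinctions. The profile equation contains a free constant. A small value makes the fraction of reversible individuals increase along the profile, a large value makes it decrease, and so some intermediate value closes the profile into a periodic wave. The argument also allows any sufficiently small crest and trough widths to be prescribed.
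\end{abstract}

\section{Introduction}

Moving cells and animals can organize into patterns much larger than any individual. When the individuals keep their speed and only change direction, hyperbolic equations are a natural description of these patterns, see the review \cite{Eftimie}. A well-known instance is the rippling of myxobacteria, in which two trains of crests run in opposite directions.

The basic one-dimensional model is the correlated random walk of Goldstein and Kac \cite{Goldstein,Kac}. If its turning rate $\lambda$ depends on the oncoming density, the right- and left-moving densities $u$ and $v$ obey
\begin{align}
\label{eqn:memoryFree}
&\pd_t u+\pd_x u=\lambda(u)v-\lambda(v)u,\\
&\pd_t v-\pd_x v=\lambda(v)u-\lambda(u)v.\nonumber
\end{align}
The reaction terms vanish as long as $u$ and $v$ take values in one level set of $\rho/\lambda(\rho)$. This gives the piecewise constant counter-propagating waves studied in \cite{LutscherStevens,ScheelStevens,KSS}.

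Degond, Manhart and Yu \cite{DMY} added a refractory state, which leads to four equations. Counter-propagating waves for this system, with a density dependent aging rate, were found by Manhart \cite{Manhart,ManhartJMB}. She decoupled the two wave frames, derived a scalar equation for the profile, and built periodic solutions that jump between two increasing branches of $\rho/\lambda(\rho)$. We keep all three ideas. What we replace is the proof of the existence result \cite[Prop.~5.4]{Manhart}, which analyzes the intersections of two curves and then splits into two constructions. We know of no other approach to it. Throughout, numbering and comparisons refer to the arXiv version \cite{Manhart} only.

Our proof uses the classical shooting method: we fix the widths of crest and trough first, and then adjust the constant that arises from decoupling the frames. A related idea occurs in control theory, where Johnson \cite{Johnson05,Johnson08} finds short cycles of switched vector fields near a non-degenerate zero of a convex combination of the fields, in \cite{Johnson08} with prescribed switching times. We need neither his results nor a non-degeneracy condition.

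Sec.~\ref{sec:model} recalls the model. Sec.~\ref{ssec:existence} contains the existence result and its complete proof. In Sec.~\ref{ssec:properties} we add some properties of the waves, none of which is used in that proof.

\section{Model and Assumptions}
\label{sec:model}

Let $u(x,t)$ and $v(x,t)$ be the total densities of right- and left-moving individuals, and let $u_1$ and $v_1$ be the densities of those among them that are able to reverse. Reversals happen at rate $\lambda$. An individual that has just reversed regains the ability to do so at the aging rate $\gamma$. Both rates depend on the oncoming density. In the dimensionless variables of \cite{Manhart},
\begin{align}
\label{eqn:main}
&\pd_t u+\pd_x u=\lambda(u)v_1-\lambda(v)u_1,\\
&\pd_t v-\pd_x v=\lambda(v)u_1-\lambda(u)v_1,\nonumber\\
&\pd_t u_1+\pd_x u_1=\gamma(v)(u-u_1)-\lambda(v)u_1,\nonumber\\
&\pd_t v_1-\pd_x v_1=\gamma(u)(v-v_1)-\lambda(u)v_1.\nonumber
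\end{align}
Our standing assumption is
\begin{align}
\label{eqn:rates}
\gamma,\lambda\in\mathcal{C}^k([0,\infty))\ \text{ for some } k\geq2,\qquad \inf\gamma>0,\qquad \inf\lambda>0.
\end{align}

\paragraph{Scaling.} The units are chosen so that the domain is the periodic interval $[0,1]$ and $\int_0^1(u+v)\dd x=2$. The existence result of \cite{Manhart} concerns the wave profiles and prescribes neither their period nor their mass. We return to these two constraints in Sec.~\ref{ssec:properties}.

\section{Counter-propagating Traveling Waves}
\label{sec:waves}

\subsection{Existence of Admissible Waves}
\label{ssec:existence}

\paragraph{Construction.} Let $\xi=x-t$ and $\eta=x+t$, so that $\pd_t+\pd_x=2\pd_\eta$ and $\pd_t-\pd_x=-2\pd_\xi$, and set
\[
\Lambda(\rho)=\frac{\rho}{\lambda(\rho)},\qquad H(\rho)=\Lambda(\rho)+\frac{\rho}{\gamma(\rho)}.
\]
Manhart's ansatz is
\begin{align}
\label{eqn:ansatz}
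u=P(\xi),\qquad v=M(\eta),\qquad u_1=P(\xi)A(\eta),\qquad v_1=M(\eta)B(\xi),
\end{align}
where, for a constant $r>0$,
\begin{align}
\Lambda(P)&=rB, & -2B'&=\gamma(P)(1-B)-\lambda(P)B,\label{eqn:PB}\\
\Lambda(M)&=rA, & 2A'&=\gamma(M)(1-A)-\lambda(M)A.\label{eqn:MA}
\end{align}
Here $P,M$ are piecewise continuous, $A,B$ are continuous and piecewise $\mathcal{C}^1$, and the differential equations hold away from the jumps of $P$ and $M$. Then \eqref{eqn:ansatz} solves \eqref{eqn:main} in the sense of distributions. Indeed, the first two equations hold because $\lambda(u)v_1=PM/r=\lambda(v)u_1$, and the last two are the equations for $A'$ and $B'$ multiplied by $P$ and $M$ respectively.

Every solution of \eqref{eqn:PB} yields the solution $(M,A)(\eta)=(P,B)(-\eta)$ of \eqref{eqn:MA}, so only \eqref{eqn:PB} has to be solved. Inserting $B=\Lambda(P)/r$ and multiplying by $-r$ turns it into
\begin{align}
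\label{eqn:key}
2\,\frac{\mathrm{d}}{\mathrm{d}\xi}\Lambda(P)=\gamma(P)\,\big[H(P)-r\big].
\end{align}
On the open set $U=\{\rho>0:\Lambda'(\rho)>0\}$ this is the scalar equation of \cite[Rem.~5.3]{Manhart},
\begin{align}
\label{eqn:ode}
P'=f(P,r),\qquad f(\rho,r)=\frac{\gamma(\rho)\,[H(\rho)-r]}{2\Lambda'(\rho)}.
\end{align}
The only result we quote is the basic theorem on initial value problems \cite[Ch.~II and V]{Hartman}. Since $f\in\mathcal{C}^{k-1}(U\times\mathbb{R})$ with $k\geq2$, each initial value in $U$ determines a unique solution of \eqref{eqn:ode}. It is $\mathcal{C}^k$ in $\xi$, continuous in $(\xi,r)$, and can be continued as long as it stays in a compact subset of $U$.

\begin{definition}[{\cite[Def.~5.3]{Manhart}}]
\label{def:admissible}
A solution $(P,B)$ of \eqref{eqn:PB}, for some $r>0$, is \textbf{admissible} if $P>0$, $0<B\leq1$ and, for some $\bar\xi>0$,
\[
P(0)=P(\bar\xi),\qquad B(0)=B(\bar\xi),\qquad \Lambda'(P(\xi))>0\quad\text{for all }\xi\in[0,\bar\xi].
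\]
\end{definition}

The next statement is \cite[Prop.~5.4]{Manhart}, with the last sentence added.

\begin{proposition}
\label{prop:exist}
Assume \eqref{eqn:rates}, and suppose that for some $0<\rho_1<\rho_2<\rho_3$
\[
\Lambda'>0\ \text{ on } I_1=(0,\rho_1),\qquad \Lambda'<0\ \text{ on }(\rho_1,\rho_2),\qquad \Lambda'>0\ \text{ on } I_2=(\rho_2,\rho_3).
\]
Then \eqref{eqn:PB} has a periodic admissible solution on $\mathbb{R}$ such that $P$ and $B$ are piecewise $\mathcal{C}^k$, $B$ is continuous, $P$ is not continuous, and at every point $\hat\xi$
\begin{align}
\label{eqn:jump}
\lim_{\xi\to\hat\xi^+}\frac{P(\xi)}{\lambda(P(\xi))}=\lim_{\xi\to\hat\xi^-}\frac{P(\xi)}{\lambda(P(\xi))}.
\end{align}
Moreover, there is $\delta>0$ such that for any $a,b\in(0,\delta]$ the solution can be chosen with period $a+b$, with a trough $P\in I_1$ on $[-a,0)$ and a crest $P\in I_2$ on $[0,b)$.
\end{proposition}

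\noindent
\textbf{Proof.}
Since $\Lambda(0)=0<\Lambda(\rho_2)<\Lambda(\rho_1)$, a level slightly above $\Lambda(\rho_2)$ is attained by $\Lambda$ at some $p\in I_1$ and some $q\in I_2$. Both $H(p)$ and $H(q)$ exceed this level. Hence there are constants $r_0,r_1$ with
\begin{align}
\label{eqn:order}
0<\Lambda<r_0<H<r_1
\end{align}
at $p$ and $q$, and therefore on a closed $\e$-neighborhood $K\subset I_1\cup I_2$ of $\{p,q\}$.

For $r\in[r_0,r_1]$ define $P_r$ by solving \eqref{eqn:ode} backward from $P_r(0^-)=p$ and forward from $P_r(0)=q$. Both halves exist and stay in $K$ for $|\xi|\leq\delta:=\e/\max_{K\times[r_0,r_1]}|f|$, and $\Lambda(P_r)$ is continuous across $\xi=0$ because $\Lambda(p)=\Lambda(q)$. By \eqref{eqn:key} and \eqref{eqn:order}, $\Lambda(P_r)$ is strictly increasing on $[-\delta,\delta]$ for $r=r_0$ and strictly decreasing for $r=r_1$. Given $a,b\in(0,\delta]$, the intermediate value theorem thus provides an $r\in(r_0,r_1)$ with
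\begin{align}
\label{eqn:close}
\Lambda(P_r(b))-\Lambda(P_r(-a))=0.
\end{align}

Let $P$ be the $(a+b)$-periodic extension of $P_r|_{[-a,b)}$ and let $B=\Lambda(P)/r$. These functions are piecewise $\mathcal{C}^k$ and solve \eqref{eqn:PB}. By \eqref{eqn:close}, $B$ is continuous, which is \eqref{eqn:jump}, while $P$ jumps from $p$ to $q$ at $0$. Finally, $P$ takes values in $K$, so $\Lambda'(P)>0$, and $0<B<1$ by \eqref{eqn:order}. Hence $(P,B)$ is admissible with $\bar\xi=a+b$.
\qed

\begin{remark}{\em Comparison with the original proof.}
In \cite{Manhart} the constant $r$ is chosen first, in such a way that $B\leq1$ and that the graphs of $\Lambda/r$ and $\Gamma=\gamma/(\gamma+\lambda)$ meet at a point of $I_1$ whose level is also attained in $I_2$. They are assumed to cross there. If they also meet at the partner point in $I_2$, a piecewise constant wave is written down. If not, one selects matching subintervals on which $B'$ has opposite signs, and bounds $|P'|$ from below to show that each is traversed in finite time.

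Since $H=\Lambda/\Gamma$, those intersections are the equilibria of \eqref{eqn:ode}. The proof above never has to locate them or to find the sign of $B'$ on the final wave, and the traversal times $a$ and $b$ are given from the start. Piecewise constant waves need no separate treatment: when $H(p)=H(q)$, this common value solves \eqref{eqn:close}.
\end{remark}

\subsection{Further Properties of the Waves}
\label{ssec:properties}

It is pointed out in \cite{Manhart} that the jumps cannot be avoided. We include a proof, and show that the freedom in $a$ and $b$ can be used to fix the mass.

\begin{lemma}
\label{lem:properties}
Under the assumptions of Prop.~\ref{prop:exist}, let $p,q,\delta$ be as in its proof.
\begin{enumerate}
\item[a.] If $(P,B)$ is any admissible solution and $P$ is continuous on $[0,\bar\xi]$, then $P$ is constant there.
\item[b.] For every $T\in(0,\delta]$ and $m\in(p,q)$, one of the waves of Prop.~\ref{prop:exist} has period $T$ and mean density $m$.
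\end{enumerate}
\end{lemma}

\noindent
\textbf{Proof.}
Part a: By \eqref{eqn:PB}, $B$ is $\mathcal{C}^1$ on $[0,\bar\xi]$. The set $P([0,\bar\xi])$ is an interval on which $\Lambda'>0$, so $P=\Lambda^{-1}(rB)$ is $\mathcal{C}^1$ as well and solves \eqref{eqn:ode}. Hence
\[
\int_0^{\bar\xi}(P')^2\dd\xi=\int_{P(0)}^{P(\bar\xi)}f(\rho,r)\dd\rho=0.
\]
Part b: Let $a\in[0,T]$ and $b=T-a$. As $f$ is strictly decreasing in $r$, the value $P_r(\xi)$ is strictly decreasing in $r$ for $\xi>0$ and strictly increasing in $r$ for $\xi<0$. The left-hand side of \eqref{eqn:close} is therefore strictly decreasing in $r$. It is also continuous in $(a,r)$, positive at $r_0$ and negative at $r_1$. So it has a unique zero $r(a)$, which depends continuously on $a$. For $a=0$ this zero is $H(q)$, with $P_r\equiv q$ on $[0,T]$. For $a=T$ it is $H(p)$, with $P_r\equiv p$ on $[-T,0)$. Thus the mean $\frac1T\int_{-a}^{T-a}P_{r(a)}\dd\xi$ passes continuously from $q$ to $p$, and it equals $m$ for some $a\in(0,T)$.
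\qed

\medskip
If $p<1<q$, which is automatic when $\rho_1\leq1\leq\rho_2$, we may take $m=1$ and $T=1/n$ for any integer $n\geq1/\delta$. Then \eqref{eqn:ansatz} is a solution of \eqref{eqn:main} on the periodic interval $[0,1]$ with total mass $2$ and with $n$ crests moving in each direction.

\begin{example}{\em Waves without intersections.}
Let $\lambda$ be as in Prop.~\ref{prop:exist}, define $\rho_0\in I_1$ by $\Lambda(\rho_0)=\Lambda(\rho_2)$, and fix $c_2>c_1>\max_{[0,\rho_3]}\Lambda$. Choose an aging function satisfying \eqref{eqn:rates} with
\[
\gamma(\rho)=\frac{\rho}{c_1-\Lambda(\rho)}\ \text{ on }[\rho_0,\rho_1],\qquad \gamma(\rho)=\frac{\rho}{c_2-\Lambda(\rho)}\ \text{ on }[\rho_2,\rho_3].
\]
Then $H$ equals $c_1$ on the first interval and $c_2$ on the second. In a wave of Prop.~\ref{prop:exist} each trough is monotone and its end values lie in $(\rho_0,\rho_1)$ by \eqref{eqn:jump}, so the wave only visits these two intervals. By \eqref{eqn:key}, periodicity forces $c_1<r<c_2$. For such $r$ the graphs of $\Gamma$ and $\Lambda/r$ meet on neither interval. In this degenerate situation $r$ cannot be selected through an intersection as in \cite{Manhart}, whereas the proof above applies unchanged.
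\end{example}

\section{Conclusion}

The existence of admissible counter-propagating waves for \eqref{eqn:main} follows from the inequality $H>\Lambda$ and the intermediate value theorem applied to the constant $r$. The shape of $\Lambda$ serves only to provide two densities with equal values of $\Lambda$ and positive slope, the same kind of pair that produces the waves of the memory-free model \eqref{eqn:memoryFree}. Since all sufficiently short wavelengths occur, even at fixed mass, admissibility alone does not select a wavelength. The argument does not address which of these waves are stable, a question raised in \cite{Manhart}.

\end{document}
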